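\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\whL}{\widehat L}
\newcommand{\pr}{\operatorname{pr}}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Discretisation of independent ample groupoids]{Discretisation of independent ample groupoids: cocycles, cyclic homology and finite quotients}
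\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Discretisation compares an invariant of the Steinberg algebra of an independent ample groupoid $G$ with that of a discrete groupoid $G_d$. Corti\~nas and Li established it for three families of groupoids. We prove it for homotopy algebraic $K$-theory, over every coefficient ring, whenever $G_d$ has a cocycle with locally well-founded kernel into a Farrell--Jones group. This includes all three families. We also obtain a version for algebraic $K$-theory over regular rings. For the universal groupoid of an arbitrary inverse semigroup we determine exactly when discretisation holds in Hochschild, cyclic and periodic cyclic homology, and we show that it can fail in the periodic theory. Finally, we prove it rationally in homotopy $K$-theory for the Bernoulli shifts of all residually finite groups.
\end{abstract}

\maketitle
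\tableofcontents

\section{Introduction}

An action of an inverse semigroup $S$ on a locally finite weak semilattice $L$ has two groupoids of germs. One is the ample groupoid $G=S\ltimes\whL$; groupoids of this form are called independent. The other is the discrete groupoid $G_d=S\ltimes L^\times$. Their Steinberg algebras over a ring $\ell$ are related by a homomorphism
\[
\theta\colon\ell[G_d]\to M_{L^\times}\ell[G],
\]
and \emph{discretisation} holds for an invariant $\cH$ if $\cH(\theta)$ is an equivalence. This reduces the computation of $\cH(\ell[G])$ to group algebras. The basic example is the universal groupoid of $S$, for which $\ell[G]$ is the semigroup algebra $\ell[S]$.

For $C^*$-algebras, discretisation has been deduced from the Baum--Connes conjecture \cite{CEL,Li,Mi,LM}. The algebraic question was raised by Arnone, Corti\~nas and Mukherjee \cite{ACM}. They showed that discretisation can fail for Hochschild homology $HH$. They conjectured that it holds for every inverse semigroup and every excisive, homotopy invariant, matricially stable and infinitely additive functor, such as homotopy $K$-theory $KH$. Corti\~nas and Li \cite{CL} proved it for Steinberg algebras in three cases:
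\begin{itemize}
\item proper universal groupoids, for $K$, $KH$, $HH$ and cyclic homology $HC$;
\item self-similar higher rank graphs, for $KH$ and, in characteristic zero, periodic cyclic homology $HP$;
\item right-angled Artin monoids of finite graphs with connected complement, for $KH$.
\end{itemize}
In the last case they identified the obstruction for $K$ with certain twisted Nil groups, whose vanishing was left open. Kranz and Nishikawa \cite{KN} treated Bernoulli shifts over regular rings, assuming the Farrell--Jones conjecture for the acting group.

Our results are the following. A \emph{Farrell--Jones group} is a group satisfying the $K$-theoretic Farrell--Jones conjecture with coefficients in additive categories.

\begin{itemize}
\item[i)] Suppose that $G_d$ has a cocycle into a Farrell--Jones group whose kernel is locally well-founded (Definition \ref{defi:lwf}). Then discretisation holds for $KH$ over every $\ell$ (Theorem \ref{thm:main}). The isotropy groups of $G_d$ are unrestricted, and $G$ need not be Hausdorff. The hypothesis holds in the three cases above. It also holds, for instance, for the inverse hull of any submonoid of a Farrell--Jones group.
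\item[ii)] Suppose moreover that the kernel is trivial and that $\ell$ is a regular Noetherian ring in which the orders of the finite subgroups of the target are invertible. Then discretisation holds for $K$ (Theorem \ref{thm:K}). In particular the Nil groups of \cite{CL} vanish for regular Noetherian $\ell$.
\item[iii)] For the universal groupoid of an arbitrary inverse semigroup $S$, discretisation holds for $HH$, or for $HC$, if and only if every element of $S$ has a power in a subgroup (Corollary \ref{coro:hh}).
\item[iv)] In the same generality we compute the obstruction for $HP$ (Theorem \ref{thm:cyc}). It can be nonzero, even when discretisation holds for $KH$ (Theorem \ref{thm:hp}). So $\theta$ need not be a $kk$-equivalence, as it is for self-similar graphs.
\item[v)] For the Bernoulli shift of any residually finite group, discretisation holds rationally for $KH$. It holds integrally if the group is residually $p$ for two primes $p$ (Theorem \ref{thm:rf}). The group is not assumed to be a Farrell--Jones group.
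\end{itemize}

We do not settle the conjecture of \cite{ACM}. Discretisation for $KH$ remains open for a general inverse semigroup, and iv) is not a counterexample because $HP$ is not infinitely additive.

The proof of i) adapts the going-down strategy of \cite{CEL,Li,KN}; what has to be supplied is the case of the preimages of finite subgroups. The proofs of iii) and iv) reduce to Burghelea's theorem \cite{Bu}. Decompositions of Burghelea type for \'etale groupoids appear in \cite{Cr,ACM}. The additional point here is that each element of $S$ fixing a filter fixes a smallest one. The proof of v) combines a continuity argument with induction from finite quotients, as in the Farrell--Hsiang method \cite{BL2}.

Section \ref{sec:prelis} describes $\ell[G]$ in terms of the ordered groupoid $G_d$. Section \ref{sec:wf} treats well-founded posets and finite extensions. Section \ref{sec:coc} proves i) and ii) and gives examples. Section \ref{sec:cyc} proves iii) and iv), and Section \ref{sec:rf} proves v).

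We fix a commutative ring $\ell\ne0$ with identity, and all algebras are $\ell$-algebras.

\section{Preliminaries}\label{sec:prelis}

\subsection{Ordered groupoids}
Let $P=L^\times$ be the set of nonzero elements of a locally finite weak semilattice \cite[\S2.1]{LM}. Thus for $x,y\in P$ the set $x\downarrow y$ of maximal common lower bounds in $P$ is finite, possibly empty, and every common lower bound lies below one of its elements. Call $Q\subset P$ \emph{closed} if $x\downarrow y\subset Q$ for all $x,y\in Q$. Local finiteness says that every finite subset of $P$ lies in a finite closed one. Write $(x\downarrow)=\{y\in P: y\le x\}$.

An \emph{ordered groupoid} over $P$ is a discrete groupoid $D$ with object set $P$, and with domain and range maps $d,r$, together with restrictions $g|_x\colon x\to g\cdot x$ for $x\le d(g)$. We require that:
\begin{itemize}
\item $x\mapsto g\cdot x$ is an order isomorphism $(d(g)\downarrow)\to(r(g)\downarrow)$;
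\item $g|_{d(g)}=g$, restriction is transitive, and identities restrict to identities;
\item $(gh)|_x=g|_{h\cdot x}\,h|_x$.
\end{itemize}
The groupoid $G_d$ is an example, with $[s,x]|_y=[s,y]$.

For $g\in D$ let $\zeta_g\colon D\to\ell$ be the characteristic function of the set of restrictions of $g$. Let $A(D)$ be the linear span of the $\zeta_g$. Put
\[
\theta_D\colon\ell[D]\to M_PA(D),\qquad \theta_D(g)=\epsilon_{r(g),d(g)}\zeta_g .
\]

\begin{lem}\label{lem:basis}
Under convolution, $A(D)$ is an algebra with local units, and the $\zeta_g$ form a basis. If $D=G_d$, then $A(D)\cong\ell[G]$ and $\theta_D$ is the map $\theta$ of \cite[\S3.2]{CL}.
\end{lem}
\begin{proof}
Order $D$ by restriction. Evaluating a linear combination of the $\zeta_g$ at a maximal $g$ that occurs in it proves independence.

Let $F\subset P$ be finite and closed, and let $F_0$ be a downset of $F$. If $z\in P$ lies below an element of $F$, then the set of elements of $F$ above $z$ is finite and downward directed, so it has a least element. By M\"obius inversion there are unique integers $n_w$, $w\in F_0$, with $\sum_{w\ge v}n_w=1$ for all $v\in F_0$. It follows that $\sum n_w\zeta_w$ is the characteristic function of $\bigcup_{w\in F_0}(w\downarrow)$. Taking $F_0=F$ gives local units. Now let $F$ contain $d(g)$ and $r(h)$, and let $F_0$ consist of their common lower bounds in $F$. We get
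\begin{equation}\label{eq:prod}
\zeta_g\zeta_h=\sum_{w\in F_0}n_w\,\zeta_{g|_w\,h|_{h^{-1}\cdot w}} .
\end{equation}

Finally, $G_d$ is the reduction of $G$ to the invariant set of principal characters. Restriction of functions to $G_d$ is therefore multiplicative, and it sends $\chi_{[s,\whL(x)]}$ to $\zeta_{[s,x]}$. The former functions span $\ell[G]$ by \cite[\S2.2]{CL}. So restriction is an isomorphism onto $A(G_d)$, and it carries $\theta$ to $\theta_D$.
\end{proof}

For $Q\subset P$ let $D_Q$ be the full subgroupoid on $Q$. An \emph{ideal} is a downset $I\subset P$ that is a union of orbits. If $Q$ is a downset and $I$ is an ideal, then $D_Q$ and $D_{P\setminus I}$ are ordered groupoids. Restriction of functions gives an extension
\begin{equation}\label{eq:ext}
0\to A(D_I)\to A(D)\to A(D_{P\setminus I})\to0 .
\end{equation}
A subgroupoid $D'\subset D$ is \emph{closed} if its object set $Q$ is closed and $g|_x\in D'$ whenever $g\in D'$, $x\in Q$ and $x\le d(g)$. In that case $D'$ is an ordered groupoid over $Q$, and \eqref{eq:prod} shows that $\zeta_g\mapsto\zeta_g$ embeds $A(D')$ in $A(D)$. The maps $\theta$ are compatible with all these constructions.

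A \emph{cocycle} is a functor $c\colon D\to\Gamma$ to a group such that $c(g|_x)=c(g)$. We call $c(g)$ the degree of $g$. For each subgroup $H\subset\Gamma$, the preimage $c^{-1}(H)$ is a closed subgroupoid. The \emph{kernel} of $c$ is $c^{-1}(1)$, and $c$ is \emph{pure} if its kernel consists of identities. A cocycle makes $\ell[D]$ and $A(D)$ into $\Gamma$-graded algebras and $\theta_D$ into a graded map.

\subsection{Homology theories}
An inclusion $B\subset A$ of algebras with local units is a \emph{full corner} if $BAB=B$ and $ABA=A$. By a \emph{homology theory} we mean a functor $\cH$ from algebras with local units to spectra which preserves filtered colimits, sends linearly split extensions to fibre sequences, and inverts full corners. Nonconnective $K$-theory, $KH$, $HH$ and $HC$ are examples.

We call $\cH$ \emph{homotopical} if it is the restriction of an excisive, homotopy invariant and matricially stable functor on all algebras. The main example is $KH$. For homotopical $\cH$ and an automorphism $\alpha$ of an algebra $R$, there is a natural fibre sequence \cite[Theorem 7.4.1]{CT}
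\begin{equation}\label{eq:pv}
\cH(R)\xrightarrow{1-\alpha^{-1}}\cH(R)\longrightarrow\cH(R\rtimes_\alpha\Z).
\end{equation}

\section{Discretisation and well-founded posets}\label{sec:wf}

In this section $\cH$ is any homology theory.

\begin{defi}
An ordered groupoid $D$ is \emph{discretisable} (for $\cH$) if $\cH(\theta_{D_I})$ is an equivalence for every ideal $I$.
\end{defi}

\begin{lem}\label{lem:perm}
Let $D$ be an ordered groupoid over $P$.
\begin{itemize}
\item[i)] If a downset $Q$ meets every orbit, then $\cH(\theta_D)$ is an equivalence if and only if $\cH(\theta_{D_Q})$ is.
\item[ii)] If $D$ is discretisable, then so are $D_Q$ for every downset $Q$ and $D_{P\setminus I}$ for every ideal $I$.
\item[iii)] Let $(I_\alpha)$ be a continuous well-ordered chain of ideals from $\emptyset$ to $P$. If every $D_{I_{\alpha+1}\setminus I_\alpha}$ is discretisable, so is $D$.
\item[iv)] If $P$ is a union of downsets $Q_\alpha$ with every $D_{Q_\alpha}$ discretisable, then $D$ is discretisable.
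\item[v)] A directed union of discretisable closed subgroupoids is discretisable.
\end{itemize}
\end{lem}
\begin{proof}
In i), the inclusions $\ell[D_Q]\subset\ell[D]$ and $M_QA(D_Q)\subset M_PA(D)$ are full corners. Indeed, if $t$ is an arrow from $d(g)$ to an object of $Q$, then $\zeta_g=\zeta_{gt^{-1}}\zeta_{r(t)}\zeta_t$.

By \eqref{eq:ext}, if $\cH(\theta)$ is an equivalence for two of $D_I$, $D$ and $D_{P\setminus I}$, then it is one for the third. This gives the second assertion of ii). The first follows from i), applied to the saturations of the ideals of $D_Q$. Part iii) follows by transfinite induction, after intersecting the chain with a given ideal. Part v) holds because $\cH$ preserves filtered colimits.

For iv), well-order the indices and let $I_\alpha$ be the saturation of $\bigcup_{\beta<\alpha}Q_\beta$. Then $Q_\alpha\setminus I_\alpha$ is a downset of $I_{\alpha+1}\setminus I_\alpha$ that meets every orbit of the latter. The groupoid $D_{Q_\alpha\setminus I_\alpha}$ is discretisable by ii). Now apply i) and iii).
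\end{proof}

\begin{defi}\label{defi:lwf}
Let $\Sigma\subset D$ be finite and closed under inverses. A \emph{hull} of $\Sigma$ is a closed set $Q\subset P$ containing $d(\Sigma)$ such that $\sigma\cdot q\in Q$ whenever $\sigma\in\Sigma$, $q\in Q$ and $q\le d(\sigma)$. We call $D$ \emph{locally well-founded} if every such $\Sigma$ has a hull with no infinite strictly descending chain.
\end{defi}

The kernel of a pure cocycle is locally well-founded, because $L$ is locally finite. The proper groupoids of \cite[\S4.1]{CL} are shown there to have finite hulls, so the next proposition covers them.

\begin{prop}\label{prop:lwf}
A locally well-founded ordered groupoid is discretisable.
\end{prop}
\begin{proof}
If $P$ is an antichain, then $A(D)=\ell[D]$ and $\theta_D$ is a full corner. Suppose next that $P$ is well-founded. The ordinal rank of $x\in P$ depends only on the poset $(x\downarrow)$, so it is constant on orbits. The sets of elements of rank $<\alpha$ thus form a continuous chain of ideals. Its layers are antichains, and Lemma \ref{lem:perm} iii) applies.

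In general each $\Sigma$ has a smallest hull $Q$, which is well-founded. The identities of $Q$ and the restrictions of the elements of $\Sigma$ to objects of $Q$ generate a closed subgroupoid with object set $Q$. These subgroupoids are directed with union $D$. Apply Lemma \ref{lem:perm} v).
\end{proof}

\begin{prop}\label{prop:finite}
If $D$ has a cocycle $c$ into a finite group $F$ with locally well-founded kernel, then $D$ is discretisable.
\end{prop}
\begin{proof}
We first reduce to the case where every object is the domain of arrows of all degrees. Put $\Phi(x)=\{c(g): d(g)=x\}$. Then $\Phi(y)\supset\Phi(x)$ for $y\le x$, and $\Phi(r(g))=\Phi(d(g))c(g)^{-1}$. So the sets $\{x:|\Phi(x)|\ge k\}$ form a finite chain of ideals. In each layer the fibres of $\Phi$ are downsets. By Lemma \ref{lem:perm} iii) and iv), it suffices to treat the full subgroupoid on one fibre $\{x:\Phi(x)=\Phi_0\}$. Its kernel is still locally well-founded, since we may intersect hulls with the fibre. As $1\in\Phi_0$, the degrees of the arrows leaving any object of this subgroupoid form exactly the subgroup $\{\phi:\Phi_0\phi=\Phi_0\}$. Replace $F$ by that subgroup.

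We now show that $D$ is locally well-founded. Let $\Sigma$ be finite and closed under inverses, and put $X=d(\Sigma)$. For $x\in X$ and $\phi\in F$ choose an arrow $t_{x,\phi}$ with domain $x$ and degree $\phi$. The finitely many arrows
\begin{gather}
t_{y,\phi}\,\sigma\,t_{x,\phi c(\sigma)}^{-1}\qquad(\sigma\colon x\to y\text{ in }\Sigma,\ \phi\in F),\label{eq:fam1}\\
(t_{y,\phi}|_m)(t_{x,\phi}|_m)^{-1}\qquad(x,y\in X,\ m\in x\downarrow y,\ \phi\in F)\label{eq:fam2}
\end{gather}
lie in the kernel. Let $Q_0$ be a well-founded hull of these arrows and their inverses. For $x\in X$ put
\[
Q_x=\{q\le x:\ t_{x,\phi}\cdot q\in Q_0\text{ for all }\phi\in F\}.
\]
Each $Q_x$ is closed and well-founded. By \eqref{eq:fam2} it contains $x\downarrow y$ for all $y\in X$, and a common lower bound of $x$ and $y$ lies in $Q_x$ if and only if it lies in $Q_y$. By \eqref{eq:fam1}, each $\sigma\colon x\to y$ in $\Sigma$ maps $Q_x$ into $Q_y$. Hence $Q=\bigcup_xQ_x$ is well-founded, contains $X$ and is stable under $\Sigma$.

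It remains to see that $Q$ is closed. Let $q\in Q_x$, $q'\in Q_y$ and $z\in q\downarrow q'$. Choose $m\in x\downarrow y$ above $z$, and then $q''\in m\downarrow q'$ above $z$. Then $q''\in Q_y$, and so $q''\in Q_x$. Since $z\le q''\le q'$, we have $z\in q\downarrow q''\subset Q_x$. Thus $Q$ is a hull, and Proposition \ref{prop:lwf} applies.
\end{proof}

\section{Discretisation and cocycles}\label{sec:coc}

\subsection{Going down}
Let $A$ be a $\Gamma$-graded algebra with local units in $A_1$. For a $\Gamma$-set $U$, let $A\#U\subset M_UA$ be the span of the elements $\epsilon_{\gamma u,u}a$ with $u\in U$ and $a\in A_\gamma$. The group $\Gamma$ acts on $A\#\Gamma$ by right translation of the indices. For a subgroup $H$ there is an isomorphism, natural in $A$,
\begin{equation}\label{eq:dual}
(A\#\Gamma)\rtimes H\cong M_H(A\#\Gamma/H).
\end{equation}
Indeed, both sides are the algebra of $\Gamma\times\Gamma$ matrices whose $(\beta,\alpha)$ entry lies in the sum of the $A_\gamma$ with $\gamma\alpha H=\beta H$.

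We may regard $A\#U$ as a linear category whose objects are pairs of a point of $U$ and an idempotent of $A_1$. This makes $K(A\#U)$ and $KH(A\#U)$ functorial in $U$. The functor $U\mapsto K(A\#U)$ is the one of \cite{BR}, with coefficients in the additive $\Gamma$-category of finite sums of shifts of the graded modules $eA$, for $e\in A_1$ idempotent. Let $\cV$ be the family of subgroups that are finite or of the form $F\rtimes\Z$ with $F$ finite. By \cite[Corollary 1.2 and Remark 1.6]{DQR}, the Farrell--Jones conjecture with coefficients may be stated with $\cV$ in place of the virtually cyclic subgroups. So for a Farrell--Jones group $\Gamma$ we have an equivalence
\begin{equation}\label{eq:fj}
\hocolim_{\Gamma/V,\ V\in\cV}K(A\#\Gamma/V)\xrightarrow{\ \sim\ }K(A).
\end{equation}
Applying this to $A[t_1,\dots,t_n]$ and realising gives the same statement for $KH$, as in \cite{BL}.

Hyperbolic groups, CAT(0) groups, virtually solvable groups and mapping class groups are Farrell--Jones groups. The class is closed under subgroups, finite products and directed colimits. See \cite{Lu} for these facts.

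\begin{lem}\label{lem:down}
Let $f$ be a graded homomorphism of $\Gamma$-graded algebras as above.
\begin{itemize}
\item[i)] If $\Gamma=\Z$, $\cH$ is homotopical and $\cH(f\#\Z)$ is an equivalence, then so is $\cH(f)$.
\item[ii)] If $\Gamma$ is a Farrell--Jones group and $KH(f\#\Gamma/F)$ is an equivalence for every finite subgroup $F$, then so is $KH(f)$.
\end{itemize}
\end{lem}
\begin{proof}
Part i) follows from \eqref{eq:dual} and \eqref{eq:pv}. In ii), let $V=F\rtimes\Z$. Then $(f\#\Gamma)\rtimes V=((f\#\Gamma)\rtimes F)\rtimes\Z$. So the same two facts show that $KH(f\#\Gamma/V)$ is an equivalence. Now use the $KH$ version of \eqref{eq:fj}.
\end{proof}

\begin{lem}\label{lem:skew}
Let $c\colon D\to\Gamma$ be a cocycle, $U$ a $\Gamma$-set and $\cH$ a homology theory. If $c^{-1}(\Gamma_u)$ is discretisable for every $u\in U$, then $\cH(\theta_D\#U)$ is an equivalence.
\end{lem}
\begin{proof}
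Let $D'$ be the skew product. It is the ordered groupoid over the disjoint union $P\times U$ of copies of $P$, with arrows $(g,u)\colon(d(g),u)\to(r(g),c(g)u)$. The full subgroupoid on the downset $P\times\{u\}$ is $c^{-1}(\Gamma_u)$. So $D'$ is discretisable by Lemma \ref{lem:perm} iv). We have $\ell[D']=\ell[D]\#U$ and $A(D')=A(D)\#U$. The map $\theta_{D'}$ is $\theta_D\#U$ followed by the full corner
\[
M_PA(D')\to M_{P\times U}A(D'),\qquad
\epsilon_{y,x}\epsilon_{v,u}a\mapsto\epsilon_{(y,v),(x,u)}\epsilon_{v,u}a .\qedhere
\]
\end{proof}

\subsection{Homotopy \texorpdfstring{$K$}{K}-theory}

\begin{prop}\label{prop:step}
Let $c\colon D\to\Gamma$ be a cocycle.
\begin{itemize}
\item[i)] Suppose that $\Gamma$ is a Farrell--Jones group and that $c^{-1}(F)$ is discretisable for $KH$ for every finite subgroup $F$. Then so is $D$.
\item[ii)] Suppose that $\Gamma$ is a directed union of poly-$\Z$ groups and that $c^{-1}(1)$ is discretisable for a homotopical theory $\cH$. Then so is $D$.
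\end{itemize}
\end{prop}
\begin{proof}
The hypotheses pass to $D_I$ for every ideal $I$. So i), and the case $\Gamma=\Z$ of ii), follow from Lemmas \ref{lem:down} and \ref{lem:skew}. The poly-$\Z$ case follows by induction along a subnormal series. The general case then follows from Lemma \ref{lem:perm} v).
\end{proof}

\begin{thm}\label{thm:main}
Let $S$ act on a locally finite weak semilattice $L$, and put $G=S\ltimes\whL$ and $G_d=S\ltimes L^\times$. Suppose that $G_d$ has a cocycle with locally well-founded kernel into a Farrell--Jones group $\Gamma$. Then $KH(\theta)$ is an equivalence, and so
\[
KH(\ell[G])\simeq\bigoplus_{[x]\in L^\times/G_d}KH\big(\ell[(G_d)^x_x]\big).
\]
If $\Gamma$ is a directed union of poly-$\Z$ groups, the same holds for every homotopical homology theory.
\end{thm}
\begin{proof}
By Proposition \ref{prop:finite}, the preimage of every finite subgroup is discretisable. Apply Proposition \ref{prop:step} and Lemma \ref{lem:basis}. The formula holds because the sum of the isotropy group algebras at a set of orbit representatives is a full corner of $\ell[G_d]$.
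\end{proof}

\subsection{\texorpdfstring{$K$}{K}-theory over regular rings}

\begin{lem}\label{lem:af}
Let $\cG$ be an ample groupoid with a continuous homomorphism $c\colon\cG\to\Gamma$ such that $c^{-1}(1)=\cG^{(0)}$. Let $F\subset\Gamma$ be a finite subgroup. Then $\ell[\cG]\#\Gamma/F$ is a directed union of algebras of finite groupoids whose isotropy groups have order dividing $|F|$.
\end{lem}
\begin{proof}
This is the Steinberg algebra of the skew product $\cG\times_c\Gamma/F$. Let $\cU$ be a finite set of compact open bisections of the form $O\times\{u\}$, with $c$ constant on $O$, and assume that $\cU$ is closed under inverses. An arrow is determined by its domain and its degree. Only finitely many cosets $u$ occur in $\cU$, so the nonempty products of elements of $\cU$ have at most $n$ different degrees, for some $n$. Hence a word in $\cU$ that is defined at a point has the same germ there as a word of length at most $n$.

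Partition the union of the domains of the elements of $\cU$ according to which words of length at most $n+1$ are defined. We claim that the same words are defined at any two points $\xi,\xi'$ of one block. Suppose that $w$ is defined at both. Choose $w_0$ of length at most $n$ with the same germ as $w$ at $\xi$. Then $w_0$ is defined at $\xi'$ and has the degree of $w$, so it also has the same germ as $w$ at $\xi'$. For $O\in\cU$, the word $Ow$ is therefore defined at $\xi$ or $\xi'$ exactly when $Ow_0$ is. The claim follows by induction on length.

Consequently words carry blocks onto blocks. The nonempty sets $wB$, with $w$ a word and $B$ a block, are pairwise equal or disjoint and form a finite groupoid. Its algebra contains $\chi_O$ for all $O\in\cU$, and $c$ embeds its isotropy groups in conjugates of $F$.
\end{proof}

\begin{thm}\label{thm:K}
Suppose that $G_d$ has a pure cocycle $c$ into a Farrell--Jones group $\Gamma$. Let $\ell$ be a regular Noetherian ring in which the orders of the finite subgroups of $\Gamma$ are invertible. Then $K(\ell[G])\simeq KH(\ell[G])$, and $K(\theta)$ is an equivalence.
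\end{thm}
\begin{proof}
The cocycle extends to $G$ by $c([s,\chi])=c([s,x])$, for any $x$ in the domain of $s$ with $\chi(x)=1$. Its kernel is $G^{(0)}$. So Lemma \ref{lem:af} applies to both $G$ and $G_d$. Let $A$ be either $\ell[G]$ or $\ell[G_d]$. By Theorem \ref{thm:main} it suffices to show that $A$ is $K$-regular, that is, that $K(A)\to K(A[t_1,\dots,t_m])$ is an equivalence for all $m$.

Let $F\subset\Gamma$ be finite, and let $R^+$ be the unitalisation over $\ell$ of $R=(A\#\Gamma)\rtimes F$. By \eqref{eq:dual} and Lemma \ref{lem:af}, $R^+$ is a directed union of separable $\ell$-algebras that are free of finite rank over $\ell$. Each of these is regular Noetherian, and each is projective on both sides over the smaller ones. The same is true after adjoining polynomial variables. Hence $R^+$ and its polynomial extensions are regular supercoherent.

Regular supercoherent rings are $K$-regular. By Waldhausen's theorem their twisted Nil groups vanish in all degrees, so the $K$-theory of a crossed product by an automorphism $\alpha$ is the cofibre of $1-\alpha$; see \cite{Wa} and \cite[\S\S3 and 7]{ABC}. It follows that $R^+$ and $R^+\rtimes\Z$ are $K$-regular. By excision, so are $R$ and $R\rtimes\Z$. By \eqref{eq:dual}, $A\#\Gamma/V$ is then $K$-regular for every $V\in\cV$. Finally \eqref{eq:fj} shows that $A$ is $K$-regular.
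\end{proof}

Regularity cannot simply be dropped; see Corollary \ref{coro:hh}.

\subsection{Example 1: Submonoids of groups}
Let $M$ be a submonoid of a Farrell--Jones group $\Gamma$, and let $I_l(M)$ be its left inverse hull. Each nonzero element of $I_l(M)$ is a restriction of left translation by a unique element of $\Gamma$. This defines a pure cocycle, so Theorem \ref{thm:main} applies. If $M$ is right LCM, then $G_d$ has a single orbit, with isotropy the group of units of $M$. For right LCM monoids with trivial units we obtain
\[
KH(\ell[I_l(M)])\simeq KH(\ell)
\]
for every $\ell$. If $\Gamma$ is torsion-free and $\ell$ is regular Noetherian, then also $K(\ell[I_l(M)])\simeq K(\ell)$, by Theorem \ref{thm:K}.

This applies to Garside monoids and to all Artin monoids of FC type, which include the spherical and the right-angled ones. These monoids embed in their groups (see \cite{Pa} for Artin monoids), and the groups satisfy the Farrell--Jones conjecture \cite{HO}. In the right-angled case $I_l(M)$ is the inverse semigroup of \cite[\S4.3]{CL}, and the graph may now be arbitrary. The Nil spectra of \cite[\S\S4.4--4.5]{CL} are summands of the cofibre of $K(\ell)\to K(\ell[I_l(M)])$. Hence they are contractible for every regular Noetherian $\ell$.

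\subsection{Example 2: Self-similar graphs}
Let $M\subset\Gamma$ be a submonoid with trivial units in which any two elements $a,b$ with a common right multiple have a least one, $a\vee b$. Suppose that an ordered groupoid $D$ has a map $|\cdot|\colon P\to M$ such that:
\begin{itemize}
\item if $y<x$, then $|y|$ is a proper right multiple of $|x|$;
\item $|z|=|x|\vee|y|$ for all $z\in x\downarrow y$;
\item $c(g)=|r(g)|\,|d(g)|^{-1}$ is a cocycle.
\end{itemize}
Then the kernel of $c$ is locally well-founded. Indeed, arrows of the kernel preserve $|\cdot|$. Every finite subset of $M$ lies in a finite set $\Phi$ that is closed under the joins that exist. The sets $\{x:|x|\in\Phi\}$ therefore provide hulls, and their chains have at most $|\Phi|$ elements.

For $M=\N^k$, this covers the self-similar actions of arbitrary discrete groupoids on finitely aligned $k$-graphs of \cite[\S4.2]{CL}. Theorem \ref{thm:main} now allows any such $M$ in a Farrell--Jones group in place of $\N^k$. The conditions also hold for the map that counts the letters of an element of a right-angled Artin monoid \cite{CrL}. Its target is free abelian, so discretisation holds there for every homotopical theory and every graph.

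\section{Discretisation in cyclic homology}\label{sec:cyc}

In this section $S$ is any inverse semigroup with zero, $E$ is its semilattice of idempotents and $G$ is its universal groupoid. The units of $G$ are the filters in $E^\times$, and $G_d$ is the reduction to the principal filters. The algebra $\ell[G]$ is the contracted semigroup algebra $\ell[S]$, and $\theta(s)=\epsilon_{ss^*,s^*s}s$ \cite[\S3.2]{CL}.

\subsection{Smallest fixed filters}
An element $s\in S$ is \emph{group-bound} if one of its powers lies in a subgroup of $S$. This includes the nilpotent elements. A filter $\chi$ is \emph{fixed} by $s$ if $s^*s\in\chi$ and $s\cdot\chi=\chi$. Put
\[
p_k=(s^{*k}s^k)(s^ks^{*k})\qquad(k\ge1).
\]

\begin{lem}\label{lem:filter}
A nilpotent element fixes no filter. If $s$ is not nilpotent, then the $p_k$ generate a filter $\chi_s$, which is the smallest filter fixed by $s$. This filter is principal if and only if $s$ is group-bound. If it is not principal, then the germ $\gamma_s=[s,\chi_s]$ has infinite order.
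\end{lem}
\begin{proof}
A fixed filter is stable under $e\mapsto ses^*$ and $e\mapsto s^*es$, so it contains every $p_k$. The $p_k$ decrease, and $s^kp_ks^k=s^{2k}$. So they are all nonzero exactly when $s$ is not nilpotent. Both $sp_ks^*$ and $s^*p_ks$ lie above $p_{k+1}$, so $\chi_s$ is fixed.

If $\chi_s$ is principal, it is generated by some $e=p_k$, and $ses^*=e$. Then $s^{2k}=s^kes^k=(se)^{2k}$ lies in the maximal subgroup at $e$. Conversely, if $s^k$ lies in a subgroup, then $p_{jk}$ is independent of $j$.

Finally, suppose that $\gamma_s^m$ is a unit. Then $s^me=e$ for some $e\in\chi_s$. The idempotent $\prod_{i=0}^{m-1}s^ies^{*i}\in\chi_s$ generates a fixed filter, which must be $\chi_s$.
\end{proof}

\subsection{The obstruction}
Let $\cN$ be the set of conjugacy classes in $G$ of the germs $\gamma_s$ with $s$ not group-bound. Write $Z_\gamma$ for the centraliser of $\gamma$ in its isotropy group.

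\begin{thm}\label{thm:cyc}
For every inverse semigroup $S$, the map $\theta$ is split injective on $HH_*$, $HC_*$ and $HP_*$. Its cokernels on $HH_n$ and $HC_n$ are respectively
\[
\bigoplus_{[\gamma]\in\cN}H_n(Z_\gamma;\ell)\qquad\text{and}\qquad
T_n=\bigoplus_{[\gamma]\in\cN}H_n(Z_\gamma/\langle\gamma\rangle;\ell).
\]
Its cokernel on $HP_n$ is an extension of $\varprojlim_kT_{n+2k}$ by $\varprojlim^1_kT_{n+1+2k}$. Up to sign, the transition maps are the cap products with the Euler classes of the central extensions $Z_\gamma\to Z_\gamma/\langle\gamma\rangle$.
\end{thm}
\begin{proof}
Let $C_n$ be the quotient of $\ell[S]^{\otimes(n+1)}$ in which idempotents of $S$ may be moved across any tensor sign, and from the end of the last factor to the start of the first. By \cite[Theorem 1.1 i)]{ACM}, the projection from the Hochschild complex to $C_\bullet$ is a quasi-isomorphism. It respects the cyclic operators, so $C_\bullet$ computes all three theories. A basis of $C_n$ is given by the nonzero classes $[\sigma]$ of tuples $\sigma=(s_0,\dots,s_n)$ modulo these moves. Put $s=s_0\cdots s_n$.

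The semilattice $E$ acts on classes by $[\sigma]e=[s_0,\dots,s_ne]$. Moving $e$ once around the circle gives $[\sigma]e=[\sigma]s^*es$. For $e=s_0s_0^*$, which acts trivially, this gives $[\sigma]s^*s=[\sigma]$. It then follows that $[\sigma]ses^*=[\sigma]e$ for all $e$. Hence every $p_k$ fixes $[\sigma]$. So $[\sigma]=0$ if $s$ is nilpotent, and otherwise
\begin{equation}\label{eq:stab}
[\sigma]e=[\sigma]\qquad(e\in\chi_s).
\end{equation}

Call $(\gamma_0,\dots,\gamma_n)\in G^{n+1}$ a \emph{loop} if $d(\gamma_i)=r(\gamma_{i+1})$ for all $i$ modulo $n+1$. The loops form the cyclic nerve of $G$, viewed as a discrete groupoid. Consider the loops in which each $\gamma_i$ is a germ of $s_i$. They correspond, through $d(\gamma_n)$, to the filters fixed by $s$. Moving an idempotent does not change this set of loops, and the set is empty if some $s_i$ is zero. So $[\sigma]\ne0$ exactly when $s$ is not nilpotent. In that case let $\kappa[\sigma]$ be the loop corresponding to $\chi_s$. The action of $S$ preserves inclusions of filters, so $\kappa[\sigma]$ has the smallest filter at every vertex. Therefore $\kappa$ is well defined and commutes with faces and rotations.

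The map $\kappa$ is injective. Suppose that $\kappa[\sigma]=\kappa[\tau]$, where $\tau=(t_0,\dots,t_n)$. There are idempotents $e_i\in d(\gamma_i)$ with $s_ie_i=t_ie_i$. Moving the $e_i$ to the last position turns them into elements of $d(\gamma_n)$. So \eqref{eq:stab} gives $[\sigma]=[s_0e_0,\dots,s_ne_n]=[\tau]$.

The image of $\kappa$ consists of the loops whose product is $\gamma_s$ for some $s$. Indeed, given such a loop, choose representatives $s_i$ of its entries. Then $s_0\cdots s_ne=se$ for some $e\in\chi_s$. Since $\chi_{se}=\chi_s$, the loop is $\kappa[s_0,\dots,s_ne]$. The image is closed under rotation, and rotating $(\gamma\delta^{-1},\delta)$ shows that the set of germs $\gamma_s$ is closed under conjugation. Thus $C_\bullet$ is the sum of the components of the cyclic nerve of $G$ indexed by the conjugacy classes of the $\gamma_s$.

Every isotropy element at a principal filter is $\gamma_s$ for an element $s$ of a maximal subgroup. So by Lemma \ref{lem:filter} the components not indexed by $\cN$ form the cyclic nerve of $G_d$. The composite of $\theta$ with the matrix trace and the projection to $C_\bullet$ sends $g_0\otimes\dots\otimes g_n$ to the loop $(g_0,\dots,g_n)$ if this is a loop, and to zero otherwise. By \cite[Theorem 1.1 i)]{ACM} applied to $G_d$, it is a quasi-isomorphism onto that summand.

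Each remaining component is equivalent to the component of an element $\gamma$ of infinite order in the cyclic nerve of an isotropy group. By Burghelea's theorem \cite{Bu}, its Hochschild homology is $H_*(Z_\gamma;\ell)$ and its cyclic homology is $H_*(Z_\gamma/\langle\gamma\rangle;\ell)$, and Connes' sequence is the Gysin sequence. The statement about $HP$ follows from the $\varprojlim^1$ exact sequence relating $HP$ to $HC$.
\end{proof}

\begin{coro}\label{coro:hh}
The following are equivalent.
\begin{itemize}
\item[i)] Every element of $S$ is group-bound.
\item[ii)] Discretisation holds for $HH$.
\item[iii)] Discretisation holds for $HC$.
\item[iv)] $HH_0(\theta)$ is surjective.
\end{itemize}
If they hold, then so does discretisation for $HP$. If they fail, then $K_1(\theta)$ is not surjective over the dual numbers $\ell[\varepsilon]$.
\end{coro}
\begin{proof}
Each of the four conditions says that $\cN=\emptyset$. For the last assertion, let $A$ be an algebra with local units. The formula $u_0+\varepsilon u_1\mapsto\operatorname{tr}(u_0^{-1}u_1)$ defines a natural surjection $K_1(A[\varepsilon])\to HH_0(A)$. So surjectivity of $K_1(\theta)$ over $\ell[\varepsilon]$ implies iv).
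\end{proof}

\subsection{Example 3: Failure in periodic cyclic homology}
Central extensions with non-nilpotent Euler class are the usual source of counterexamples to Burghelea's conjecture for groups; see \cite{Bu,EM}. We realise one as a centraliser $Z_\gamma$.

\begin{thm}\label{thm:hp}
There is a countable inverse semigroup for which discretisation holds for $KH$ over every ring and fails for $HP$ over every field of characteristic zero.
\end{thm}
\begin{proof}
Let $\Pi$ be the fundamental group of a closed hyperbolic surface of genus two, acting on the circle at infinity $\R/\Z$. Let $\widetilde\Pi$ be the group of lifts to $\R$. It is a central extension of $\Pi$ by the unit translation, with nonzero Euler number. Let $Z$ be the quotient of $\bigoplus_{i\in\N}\widetilde\Pi$ obtained by identifying all the unit translations with a single element $g$. The function
\[
\rho\colon Z\to\R,\qquad\rho(z)=\sum_i\max_{x\in\R}\big(z_i(x)-x\big)
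\]
is well defined and subadditive, with $\rho(1)=0$ and $\rho(zg)=\rho(z)+1$.

Put $M=\{z:\rho(z)\le0\}$, and let $E^\times$ be the set of finite intersections of left translates of $M$. The sets $g^{-n}M=\{z:\rho(z)\le-n\}$ decrease strictly. Every translate $zM$ contains $g^{-n}M$ for $n\ge\rho(z^{-1})$. Let $S$ consist of zero and the restrictions of left translations to members of $E^\times$.

There is an evident pure cocycle $G_d\to Z$. Its composite with $Z\to Z/\langle g\rangle=\bigoplus_\N\Pi$ takes values in a torsion-free Farrell--Jones group. The kernel of this composite has a pure cocycle into $\langle g\rangle\cong\Z$. Two applications of Proposition \ref{prop:step} i) give discretisation for $KH$.

Let $s$ be the restriction of $g$ to $M$. The filter $\chi_s$ contains every $g^{-n}M$, so it is all of $E^\times$ and is not principal. Its isotropy group is $Z$, and $\gamma_s=g$ is central. On the product of the first $m$ surfaces, the Euler class of $Z$ is a nonzero multiple of a K\"ahler class. By the hard Lefschetz theorem, cap product with it maps $H_{j+2}(\Pi^m;\ell)$ onto $H_j(\Pi^m;\ell)$ for $j<m$. Letting $m$ grow, we see that all maps in the tower $H_{2k}(Z/\langle g\rangle;\ell)$ are onto. Its limit therefore surjects onto $H_0=\ell$. By Theorem \ref{thm:cyc}, $HP_0(\theta)$ is not surjective.
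\end{proof}

\begin{rem}
Discretisation for $HP$ also fails for a finitely generated inverse semigroup. Let $\widetilde T$ be the group of lifts to $\R$ of Thompson's group $T$. Let it act on the chain $\Z[1/2]$ with a top element adjoined, and let $S$ be the semidirect product with a zero adjoined. It is generated by $\widetilde T$, zero and one further idempotent. As above, the unit translation gives a class in $\cN$ with $Z_\gamma/\langle\gamma\rangle=T$. By \cite{GS}, the rational homology of $T$ is finite-dimensional in each degree and no power of the Euler class vanishes rationally. So the limit of the tower again surjects onto $H_0$.
\end{rem}

\section{Discretisation for residually finite groups}\label{sec:rf}

Let a group $\Gamma$ act on a simplicial complex, freely on the set of vertices. Let $P$ be the set of simplices, including the empty one, ordered by reverse inclusion. Then $L=P\sqcup\{0\}$ is a semilattice. Its character space $X$ is the compact space of those sets of vertices all of whose finite subsets are simplices. Put $D=\Gamma\ltimes P$, so that $A(D)=C(X,\ell)\rtimes\Gamma$. The full simplex on $\Gamma$ gives the Bernoulli shift $X=\{0,1\}^\Gamma$.

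For a $\Gamma$-graded algebra $A$ with local units in $A_1$, let $W(A)$ be the cofibre of
\[
\hocolim_{\Gamma/H,\ H\text{ virtually abelian}}KH(A\#\Gamma/H)\longrightarrow KH(A).
\]
The functor $W$ preserves filtered colimits, sends graded extensions to fibre sequences, and inverts graded full corners and graded surjections with nilpotent kernel. Moreover $W(A)=0$ if $A$ is supported on a virtually abelian subgroup $H$. Indeed, $KH(A\#U)$ then depends only on the $H$-set underlying $U$, and the classifying space of the family is $H$-contractible.

Fix $n\in\Z$. For a compact totally disconnected $\Gamma$-space $Y$ put
\[
h(Y)=\pi_nW(C(Y,\ell)\rtimes\Gamma).
\]
For a finite set $B\subset\Gamma$, let $Y_B\subset\{0,1\}^\Gamma$ consist of the subsets $J$ such that, for every $\gamma\in J$, the elements of $B\cap\gamma^{-1}J$ commute pairwise. These spaces are closed and invariant. Their intersection $Y_\infty$ consists of the subsets of cosets of abelian subgroups.

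\begin{lem}\label{lem:thin}
Restriction to $X\times\{\emptyset\}$ is an isomorphism $h(X\times Y_\infty)\to h(X)$.
\end{lem}
\begin{proof}
We must show that $W$ vanishes on the Steinberg algebra of $\Gamma\ltimes(X\times(Y_\infty\setminus\{\emptyset\}))$. The compact open set of pairs $(x,J)$ with $1\in J$ meets every orbit, so we may pass to the reduction $\cG$ to this set. At a unit $(x,J)$ of $\cG$ the subgroup $\langle J\rangle$ is abelian. It is constant along the orbit and contains the degree of every arrow of the orbit.

The groupoid $\cG$ is the directed union of the open subgroupoids $\cG_B$ generated by the units and the arrows with degree in a finite symmetric set $B$. For $b\in B$, let $O_b$ be the set of units whose $\cG_B$-orbit contains the domain of an arrow of degree $b$. It is open and $\cG_B$-invariant. The sets $O_b$ cut the unit space into finitely many locally closed invariant pieces. Accordingly $\ell[\cG_B]$ has a finite filtration by graded ideals whose subquotients are the algebras of the pieces. The algebra of a nonempty piece is supported on the subgroup generated by those $b$ for which $O_b$ contains the piece. These $b$ all lie in $\langle J\rangle$ for any $(x,J)$ in the piece, so they commute. Hence $W(\ell[\cG_B])=0$, and the lemma follows by passing to the colimit.
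\end{proof}

\begin{thm}\label{thm:rf}
If $\Gamma$ is residually finite, then the homotopy groups of the cofibre of $KH(\theta_D)$ are torsion. If $\Gamma$ is residually a finite $p$-group, they are $p$-primary torsion. In particular $KH(\theta_D)$ is an equivalence if $\Gamma$ is residually $p$ for two different primes $p$.
\end{thm}
\begin{proof}
Let $I\subset P$ be the ideal of nonempty simplices. By \eqref{eq:ext}, $KH(\theta_D)$ and $KH(\theta_{D_I})$ have the same cofibre. By Theorem \ref{thm:main} and Lemma \ref{lem:skew}, $KH(\theta_{D_I}\#\Gamma/H)$ is an equivalence for every virtually abelian $H$. Nonempty simplices have finite stabilisers, so $W(\ell[D_I])=0$. Hence the cofibre is $W(A(D_I))$. Its $n$-th homotopy group is the kernel of the split surjection $h(X)\to h(\{\emptyset\})$. Let $\xi$ be an element of this kernel.

Let $V_0$ be a set of orbit representatives of the vertices. The map
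\[
m\colon X\times\{0,1\}^\Gamma\to X,\qquad m(x,J)=x\setminus JV_0
\]
is continuous and equivariant. It agrees with the projection $\pr$ on $X\times\{\emptyset\}$. By Lemma \ref{lem:thin}, $m^*\xi=\pr^*\xi$ in $h(X\times Y_\infty)$. Since $W$ preserves filtered colimits, there is a finite $B$ such that
\begin{equation}\label{eq:flip}
m^*\xi=\pr^*\xi\quad\text{in }h(X\times Y_B).
\end{equation}
Choose a finite quotient $Q$ of $\Gamma$ in which noncommuting elements of $B$ have noncommuting images. If $\Gamma$ is residually $p$, take $Q$ to be a $p$-group. We show that $|Q|^2\xi=0$.

Let $C\subset Q$ be cyclic, and write $U=Q/C=\{u_1,\dots,u_k\}$. For $u\in U$ put $J_i(u)=\{\gamma\in\Gamma:\gamma u_i=u\}$. This is a coset of a subgroup with cyclic image in $Q$. So $J_i$ is an equivariant map $U\to Y_B$. Define equivariant maps $\phi_i\colon X\times U\to X$ by
\[
\phi_0=\pr,\qquad\phi_i(x,u)=m\big(\phi_{i-1}(x,u),J_i(u)\big).
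\]
By \eqref{eq:flip}, $\phi_i^*\xi=\phi_{i-1}^*\xi$ for all $i$. The sets $J_i(u)$ cover $\Gamma$, so $\phi_k$ is constant with value $\emptyset$. Therefore
\begin{equation}\label{eq:dies}
\pr^*\xi=0\quad\text{in }h(X\times Q/C).
\end{equation}

Put $A=C(X,\ell)\rtimes\Gamma$. A $\Z Q$-lattice $\Lambda$ defines a graded homomorphism
\[
A\to A\otimes_\Z\operatorname{End}_\Z(\Lambda),\qquad a\mapsto a\otimes\gamma\quad(a\in A_\gamma),
\]
and hence an endomorphism of $h(X)$. This assignment is multiplicative for tensor products. It is additive on exact sequences of lattices, because $W$ inverts the projection from block triangular to block diagonal matrices. So $h(X)$ is a module over the Swan ring $G_0(\Z Q)$. For $\Lambda=\Z[Q/C]$ the homomorphism factors through
\[
\pr^*\colon A\to C(X\times Q/C,\ell)\rtimes\Gamma=A\#Q/C .
\]
Thus the class of $\Z[Q/C]$ annihilates $\xi$, by \eqref{eq:dies}.

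By Artin's induction theorem, there is an integral combination $\eta$ of these classes such that $|Q|-\eta$ lies in the kernel of $G_0(\Z Q)\to G_0(\Q Q)$. That kernel has square zero \cite{Sw}. Hence $|Q|^2=(2|Q|-\eta)\eta$, and so $|Q|^2\xi=0$.
\end{proof}

\begin{ex}
If $2$ is invertible in $\ell$, then $C(\{0,1\}^\Gamma,\ell)\rtimes\Gamma=\ell[\Z/2\wr\Gamma]$. So for every residually finite group $\Gamma$,
\[
KH_*(\ell[\Z/2\wr\Gamma])\otimes\Q\cong\bigoplus_{[J]}KH_*(\ell[\Gamma_J])\otimes\Q .
\]
Here $J$ runs over the finite subsets of $\Gamma$ up to translation, and $\Gamma_J$ is the stabiliser of $J$. The corresponding integral formula for $K$-theory is proved in \cite{KN} for Farrell--Jones groups $\Gamma$ and suitable regular rings.
\end{ex}

\end{document}
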